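\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\K}{\sys{K}}
\newcommand{\GL}{\sys{GL}}
\newcommand{\iSL}{\sys{iSL}}
\newcommand{\IL}{\sys{IL}}
\newcommand{\Grz}{\sys{Grz}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lit}{\mathrm{Lit}}
\newcommand{\cn}{{\sim}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\dle}{\langle{\le}\rangle}
\newcommand{\dR}{\langle R\rangle}
\newcommand{\ble}{[{\le}]}

\begin{document}

\title{Uniform interpolation for Horn classes of classical and intuitionistic modal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform interpolation for Horn classes of frames}
\institute{}
\maketitle

\begin{abstract}
The modal logics K, GL and iSL have uniform interpolation, and each is the logic of a class of finite frames closed under subframes and products. We characterise uniform interpolation for all classes with these closure properties, whether finite or elementary, classical or intuitionistic. It holds exactly when the logic is not pretransitive, or defines the least and greatest fixed points of its monotone formulas. There is a parallel criterion for uniform Lyndon interpolation. We deduce: (1) a complete classification of the elementary classes, by explicit conditions on paths; (2) uniform Lyndon interpolation for every such class of finite reflexive antisymmetric frames; and (3) the same for every such class of finite acyclic frames, which includes K, GL and iSL.
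\end{abstract}

\section{Introduction}

A logic has uniform interpolation when variables can be eliminated from its formulas without loss: every formula $\phi$ has a strongest $p$-free consequence and a weakest $p$-free sufficient condition. Uniform Lyndon interpolation asks for more, namely that the positive and the negative occurrences of a variable can be eliminated separately.

Pitts proved uniform interpolation for intuitionistic logic $\IL$~\cite{Pit92}, and proofs for $\GL$, $\K$ and $\Grz$ followed~\cite{Sha93,Ghi95,Vis96}. F\'er\'ee, van der Giessen, van Gool and Shillito~\cite{FGGS24} mechanised the theorems for $\K$ and $\GL$ and established the property for intuitionistic strong L\"ob logic $\iSL$, for which Visser and Litak gave a semantic proof~\cite{VL24}. The Lyndon form is known for $\K$, $\sys{KB}$, $\GL$ and $\Grz$~\cite{Kur20}, for several extensions of $\sys{K5}$~\cite{GJK23}, and for Sacchetti's logics~\cite{SS26}, among others. On the other hand, uniform interpolation fails for $\sys{S4}$ and $\sys{K4}$~\cite{GZ95,Bil07}, for their intuitionistic versions~\cite{Gie22}, and for the logic $\sys{IEL}^-$ of the axiom $p\to\Box p$~\cite{Li26}.

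These results were obtained for one logic, or one family, at a time. The general theorem of Iemhoff~\cite{Iem19} gives a sufficient condition, the existence of a terminating sequent calculus of a suitable shape. Yet the logics just named, on both sides, have something in common: their frames are described by Horn conditions.

In this article we give a necessary and sufficient condition that applies to every class of frames closed under subframes and products, provided that it consists of finite frames or is elementary. No calculus, finite axiomatisation or filtration is assumed, and the frames may contain cycles. If the logic of the class is not pretransitive, it always has uniform Lyndon interpolation. If it is pretransitive, it has uniform (Lyndon) interpolation if and only if it has a (Lyndon) fixed point theorem. This is Theorem~\ref{thm:main}, proved in Sections~\ref{sec:pre} and~\ref{sec:K}. In Section~\ref{sec:Lob} we verify the condition for all classes of L\"ob type and of Grzegorczyk type; the three interpolation theorems of~\cite{FGGS24} are instances of the first case. In Section~\ref{sec:elem} we turn it into an explicit classification of the elementary classes.

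Several ingredients come from earlier work. Products of frames are the standard route to Craig interpolation for canonical Horn logics~\cite{MV97}. Visser~\cite{Vis05} derived uniform interpolation for $\GL$ from that of the $\mu$-calculus~\cite{DH00} by eliminating fixed points. That uniform interpolants define fixed points underlies the known counterexamples, see~\cite{DAg07,KM19}. Horn theories were sorted by the edges that they force in~\cite{MO12}. Our main step is to show that, in a pretransitive class, arbitrary Horn conditions affect a given formula only through finitely many forbidden simulations.

\section{Horn classes and uniform interpolation}

In this section we fix notation, state the main theorem, and reduce interpolation to the construction of certain models.

\subsection{Frames and Horn classes}

\emph{Modal formulas} are built from variables with $\bot,\top,\wedge,\vee,\to$ and $\Box$. The \emph{depth} of a formula is its nesting depth of $\Box$. A \emph{frame} is a nonempty set with a partial order $\le$ and a relation $R$ such that $w\le w'\,R\,v\le v'$ implies $w\,R\,v'$. A \emph{model} assigns an upset to each variable. Implication is interpreted along $\le$, and $\Box$ along $R$. Classical modal logic is the case where $\le$ is equality.

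A \emph{path} of length $n$ is a sequence $x_0\,R\,x_1\,R\cdots R\,x_n$, with repetitions allowed. A point is \emph{$k$-late} if it ends a path of length $k$, and \emph{$k$-tall} if it starts one. Its \emph{height} is the supremum of the $k$ for which it is $k$-tall. The $k$-late points are closed under $\le$- and $R$-successors, and $\Box^k\bot$ holds exactly at the points that are not $k$-tall. A \emph{subframe} is any induced substructure. Products of frames are defined componentwise.

\begin{definition}
A \emph{Horn class} is a class of frames which is closed under isomorphisms, subframes and binary products, and which either consists of finite frames or is elementary. Its \emph{logic} is the set of modal formulas valid on it. A logic is \emph{pretransitive} if it contains $\bigwedge_{k\le m}\Box^kp\to\Box^{m+1}p$ for some $m$.
\end{definition}

Every set of universal Horn sentences in $\le$, $R$ and $=$ gives two Horn classes, that of all its frames and that of its finite frames. For example, $\K$, $\GL$ and $\Grz$ are the logics of the finite classical frames in which $R$ is, respectively, acyclic, a strict order, and a partial order~\cite{CZ97}. The logic $\iSL$ is that of the finite frames in which $R$ is irreflexive and contained in $\le$~\cite{VZ19}.

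From now on, $\cC$ is a Horn class and $L$ is its logic. We say that $\cC$ \emph{forces} an atomic statement $x_i\,R\,x_j$ or $x_i\le x_j$ at length $n$ if it holds for every path $x_0,\dots,x_n$ in every frame of $\cC$. A \emph{shortcut} is a statement $x_i\,R\,x_j$ with $j\ge i+2$.

Suppose that $\cC$ has a path of length $n$. Take its product with one counterexample for each unforced statement, and pass to the subframe on the resulting path $c_0,\dots,c_n$. This \emph{generic path} $C_n$ belongs to $\cC$, and satisfies exactly the forced statements.

\begin{lemma}\label{lem:short}
The logic $L$ is pretransitive if and only if $\cC$ forces a shortcut. If it does not, then every $C_n$ exists, and in it $c_i\le c_j$ implies $j\le i$, and $c_i\,R\,c_j$ implies $j\le i+1$.
\end{lemma}
\begin{proof}
If a shortcut is forced at length $n$, then the ends of any path of length $n$ are joined by a shorter path, so $L$ is pretransitive. Suppose that none is forced. Then paths of all lengths exist. No statement $x_i\le x_j$ with $i<j$ is forced, since it would give the shortcut $x_i\,R\,x_{j+1}$ at the next length. This proves the claims about $C_n$. Making $p$ true at $c_0,\dots,c_m$ in $C_{m+1}$ refutes the $m$-th pretransitivity formula.\qed
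\end{proof}

\subsection{Uniform interpolation and fixed points}

We use the classical $\mu$-calculus as an auxiliary language. Its formulas, the \emph{$\mu$-formulas}, have classical negation $\cn$ and implication $\supset$, boxes $\ble$ and $[R]$, and the dual diamonds. They are interpreted in \emph{graphs}: sets with an arbitrary valuation and two arbitrary relations, whose pairs are called $\le$-edges and $R$-edges. Every model is a graph, and every modal formula is a $\mu$-formula if we read $\alpha\to\beta$ as $\ble(\alpha\supset\beta)$ and $\Box$ as $[R]$. A \emph{combination} is a classical Boolean combination of modal formulas.

The set $\Lit(\phi)$ of \emph{literals} of $\phi$ contains $q$ if $q$ occurs positively in $\phi$, and $\cn q$ if it occurs negatively.

\begin{lemma}\label{lem:comb}
If $\gamma$ is a combination, then $\ble\gamma$ and $[R]\gamma$ are equivalent in all models to modal formulas with no new literals.
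\end{lemma}
\begin{proof}
Write $\gamma$ as a conjunction of clauses $\alpha\supset\beta$ with $\alpha,\beta$ modal. Now $\ble(\alpha\supset\beta)$ is $\alpha\to\beta$, and $[R](\alpha\supset\beta)$ is equivalent to $\Box(\alpha\to\beta)$.\qed
\end{proof}

\begin{definition}
Let $\phi$ be a modal formula and $\Lambda$ a set of literals on its variables. A \emph{right $\Lambda$-interpolant} of $\phi$ is a modal formula $\theta$ with these properties:
\begin{enumerate}
\item \emph{vocabulary:} $\Lit(\theta)\subseteq\Lambda$;
\item \emph{implication:} $\phi\to\theta$ is in $L$;
\item \emph{uniformity:} if $\phi\to\psi$ is in $L$ and $\Lit(\phi)\cap\Lit(\psi)\subseteq\Lambda$, then $\theta\to\psi$ is in $L$.
\end{enumerate}
\emph{Left $\Lambda$-interpolants} are defined by reversing the three arrows. The logic has \emph{uniform Lyndon interpolation} if both interpolants always exist, and \emph{uniform interpolation} if they exist whenever $\Lambda$ is closed under negation.
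\end{definition}

\begin{definition}
A modal formula $\phi(p)$ is \emph{monotone} if it defines a monotone map on the upsets of every $\cC$-model. The class $\cC$ has the \emph{fixed point property} if, for every monotone $\phi(p)$, the least and the greatest fixed point of this map are each defined on all $\cC$-models by a modal formula in the other variables of $\phi$. It has the \emph{Lyndon fixed point property} if, whenever $p$ occurs only positively in $\phi$, they are so defined by formulas with literals in $\Lit(\phi)\setminus\{p\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $L$ be the logic of a Horn class $\cC$.
\begin{enumerate}
\item[(a)] If $L$ is not pretransitive, then it has uniform Lyndon interpolation.
\item[(b)] If $L$ is pretransitive, then it has uniform interpolation if and only if $\cC$ has the fixed point property, and it has uniform Lyndon interpolation if and only if $\cC$ has the Lyndon fixed point property.
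\end{enumerate}
\end{theorem}

\subsection{Covers}

A map $\pi$ between graphs \emph{preserves $\Lambda$} if each literal of $\Lambda$ true at $x$ is true at $\pi(x)$. A \emph{$\Lambda$-cover} of a pointed graph $(M,w)$ is a pointed graph $(N,x)$ with a bounded morphism $\pi$, for both relations, which preserves $\Lambda$ and sends $x$ to $w$.

For models we also need a weaker notion. In a \emph{$\Lambda$-cover of depth $e$}, the map $\pi$ need only preserve the two relations and $\Lambda$, but $x$, under the valuation pulled back along $\pi$, must agree with $w$ on the modal formulas of depth at most $e$. A $\Lambda$-cover is a $\Lambda$-cover of every depth.

A formula $\theta$ with $\Lit(\theta)\subseteq\Lambda$ is a \emph{$\Lambda$-projection} of a combination $\gamma$ if:
\begin{itemize}
\item $\gamma\supset\theta$ holds in all $\cC$-models, and
\item every pointed $\cC$-model of $\theta$ has, for every $e$, a $\Lambda$-cover of depth $e$ which is a pointed $\cC$-model of $\gamma$.
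\end{itemize}

\begin{lemma}\label{lem:cover}
If every combination has, for every $\Lambda$, a combination as a $\Lambda$-projection, then $L$ has uniform Lyndon interpolation. If this holds for the sets $\Lambda$ closed under negation, then $L$ has uniform interpolation.
\end{lemma}
\begin{proof}
Let $\theta$ be a $\Lambda$-projection of $\gamma$. Let $\psi$ be a combination such that $\gamma\supset\psi$ is valid on $\cC$ and $\Lit(\gamma)\cap\Lit(\psi)\subseteq\Lambda$. We claim that $\theta\supset\psi$ is valid on $\cC$.

Given $M,w\models\theta$, take a cover $(N,x)$ of the depth of $\psi$ which satisfies $\gamma$. Let $V_0$ be its valuation and $V_1$ the pulled-back one. Let $V(q)$ be the union of $V_0(q)$, included if $q\in\Lit(\gamma)$, and $V_1(q)$, included if $\cn q\in\Lit(\psi)$. Preservation of $\Lambda$ gives $V(q)\subseteq V_0(q)$ when $\cn q\in\Lit(\gamma)$, and $V(q)\subseteq V_1(q)$ when $q\in\Lit(\psi)$. By monotonicity, $x$ satisfies $\gamma$ under $V$. So it satisfies $\psi$ under $V$, and then under $V_1$. Hence $M,w\models\psi$.

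By the claim and Lemma~\ref{lem:comb}, $\ble\theta$ is a right $\Lambda$-interpolant of $\phi$ when $\theta$ is a $\Lambda$-projection of $\phi$. Likewise, $\ble\cn\theta'$ is a left one when $\theta'$ is a projection of $\cn\phi$ for the negations of the literals in $\Lambda$.\qed
\end{proof}

\section{Pretransitive logics}\label{sec:pre}

In this section $L$ is pretransitive. By Lemma~\ref{lem:short}, there are $a,b\ge0$ and $d\ge1$ such that all frames in $\cC$ satisfy
\begin{equation}\label{eq:S}\tag{S}
\text{if $x$ is $a$-late, $y$ is $b$-tall and $x\,R^{d+1}\,y$, then $x\,R\,y$.}
\end{equation}
By iteration, $d+1$ may be replaced by any $kd+1$. Let $\cB$ be the class of all frames that satisfy \eqref{eq:S}. We first prove a finiteness theorem for $\cB$, then compute projections in the $\mu$-calculus, and finally eliminate the fixed points.

\subsection{A well-quasi-order on patterns}

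Fix a finite set of \emph{labels}, which may be interpreted as arbitrary subsets of a frame. A \emph{pattern} $G$ has nodes, $\le$-edges, $R$-edges, a root from which all nodes are reachable, and a set of labels at each node. A \emph{simulation} of $G$ in a labelled frame relates nodes to points in such a way that, if $u$ is related to $x$, then $x$ has the labels of $u$, and each edge from $u$ is matched by a step of the same kind from $x$ with related targets. A point \emph{satisfies} $G$ if some simulation relates the root to it.

Write $G_u$ for the part of $G$ reachable from $u$, with root $u$. It is equivalent to the conjunction of the labels of $u$ and of $\dle G_v$ or $\dR G_v$ for each edge from $u$ to $v$. We call this \emph{unfolding}. The \emph{weight} of a walk is its number of $R$-edges.

For patterns, and for expressions built from them, put $G\preceq_kG'$ if every $k$-late point of a labelled $\cB$-frame that satisfies $G'$ also satisfies $G$. An infinite sequence is \emph{bad} if no term is below a later one. A set is \emph{wqo} (well-quasi-ordered) if it contains no bad sequence. By the theorems of Higman~\cite{Hig52} and Kruskal~\cite{Kru60}, finite lists over a wqo are wqo under subsequence embedding, and finite trees labelled in a wqo are wqo under homeomorphic embedding. The next lemma holds with any class of frames in place of $\cB$.

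\begin{lemma}\label{lem:kr}
Let $Q$ be wqo by $\preceq_k$. Then so is the set of expressions built from $Q$ and labels by $\wedge$ and $\dle$. The set $\{\dR G: G\in Q\}$ is wqo by $\preceq_k$, and by $\preceq_{k-1}$ if $k>0$.
\end{lemma}
\begin{proof}
View an expression $E$ as a tree of $\le$-edges whose nodes carry lists of labels and members of $Q$. Since $\le$ is a preorder, an embedding of $E$ in $E'$ gives $\dle E\preceq_k\dle E'$. So the expressions $\dle E$ are wqo. A general expression is a conjunction of these, of labels and of members of $Q$, and Higman's theorem applies. For the last claim, the $R$-successors of a $(k-1)$-late or $k$-late point are $k$-late.\qed
\end{proof}

For a single preorder, the following is a known consequence of Kruskal's theorem, used for instance in~\cite{FD12}. Here the order $\le$, the modulus $d$ and the cycles have to be handled together. We use the minimal bad sequence argument of Nash-Williams~\cite{NW63}.

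\begin{proposition}\label{prop:wqo}
The finite patterns with no cycle of $\le$-edges are wqo by $\preceq_0$.
\end{proposition}
\begin{proof}
All patterns in this proof are of this kind. Each $G$ unfolds to an expression built by $\wedge$ and $\dle$ from labels and expressions $\dR G_v$. So, by Lemma~\ref{lem:kr}, if the expressions $\dR G$ are wqo by $\preceq_k$, then so are the patterns, and then, for $k>0$, the $\dR G$ are wqo by $\preceq_{k-1}$. It therefore suffices to show that the $\dR G$ are wqo by $\preceq_a$, which we write as $\preceq$.

Suppose not. Choose a bad sequence $\dR G^0,\dR G^1,\dots$ in which each $G^i$ has as few nodes as possible, given the earlier terms. Let $K_i$ be the strongly connected component of the root of $G^i$, and call the other nodes \emph{outer}. Call a node \emph{tall} if it starts a walk of weight $b$.

\smallskip\noindent\emph{Step 1: the patterns $G^i_v$ with $v$ outer are wqo.}
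Let $Q$ consist of the $\dR G^i_v$ where $v$ is outer, tall, and reached from the root by a walk of weight divisible by $d$. For these, \eqref{eq:S} gives $\dR G^i_v\preceq\dR G^i$.

Suppose that $Q$ contains a bad sequence. Let $i_0$ be the least index $i$ occurring in it. Drop the terms before an occurrence of $i_0$, and prefix $\dR G^0,\dots,\dR G^{i_0-1}$. The result is bad by the inequality just noted, which contradicts the choice of $G^{i_0}$. So $Q$ is wqo. The $\dR G^i_v$ with $v$ not tall are wqo by Lemma~\ref{lem:kr}, as they unfold to trees with at most $b$ nested $\dR$.

Now let $v$ be outer, and fix a walk from the root to $v$. Unfold $G^i_v$, stopping on each branch at the first $R$-edge that makes the total weight divisible by $d$. This expresses $G^i_v$ in terms of labels and the two wqo sets above, using $\wedge$, $\dle$ and fewer than $d$ nested $\dR$. Lemma~\ref{lem:kr} completes the step.

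\smallskip\noindent\emph{Step 2: there are $i<j$ with $G^i\preceq G^j$.}
This gives the required contradiction. If infinitely many roots lie on no cycle, it follows from Step~1 by unfolding once. So assume that all roots lie on cycles. These cycles have positive weight, and hence all nodes in $K_i$ are tall.

The weights of the closed walks through the root of $G^i$ form a subgroup $m\mathbb Z/d\mathbb Z$ of $\mathbb Z/d\mathbb Z$, where $m$ divides $d$. After passing to a subsequence, $m$ does not depend on $i$. The \emph{phase} of $u\in K_i$ is the weight modulo $m$ of any walk from the root to $u$. If $u,v\in K_i$ have phases $s$ and $s+1$, then by inserting closed walks we find a walk from $u$ to $v$ of some weight $kd+1$. By \eqref{eq:S},
\begin{equation}\label{eq:phase}
\dR G^i_v\preceq G^i_u .
\end{equation}

Take a new label $\kappa$. For $u\in K_i$, let $E^i_u$ be the conjunction of:
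\begin{itemize}
\item $\kappa$ and the labels of $u$;
\item $\dle E^i_v$, for each $\le$-edge from $u$ to a node $v\in K_i$;
\item $\dle G^i_v$ or $\dR G^i_v$, for each edge from $u$ to an outer node $v$.
\end{itemize}
The $R$-edges inside $K_i$ are omitted, so the recursion terminates. These expressions are wqo by Step~1 and Lemma~\ref{lem:kr}. By Higman's theorem there are $i<j$ and a map $f\colon K_i\to K_j$ that preserves the root and the phases, with $E^i_u\preceq E^j_{f(u)}$ for all $u$.

Consider a labelled $\cB$-frame, restricted to its $a$-late points. Let $S_s$ be the set of points that satisfy $G^j_v$ for some $v\in K_j$ of phase $s$. Relate $u\in K_i$, of phase $s$, to the points that satisfy $E^i_u$ when $\kappa$ is read as $S_s$. Relate an outer node $v$ to the points that satisfy $G^i_v$. A point satisfying $G^j_{f(u)}$ satisfies $E^j_{f(u)}$ with this reading of $\kappa$, so it is related to $u$.

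This relation is a simulation of $G^i$. Labels and edges are matched by the definition of $E^i_u$, except for an $R$-edge from $u$ to some $v\in K_i$. But a point related to $u$ lies in $S_s$. By \eqref{eq:phase} it has an $R$-successor satisfying $G^j_{f(v)}$, and that successor is related to $v$. As $f$ preserves the root, $G^i\preceq G^j$.\qed
\end{proof}

\subsection{Computing projections in the $\mu$-calculus}

We use the theorem of D'Agostino and Hollenberg~\cite{DH00} in the following form. We recall the proof to show that it respects polarities and finiteness.

\begin{lemma}\label{lem:DH}
For each $\mu$-formula $\alpha$ and finite set $\Lambda$ of literals there is a $\mu$-formula $\exists_\Lambda\alpha$, with literals in $\Lambda$, which holds in a pointed graph exactly when that graph has a $\Lambda$-cover satisfying $\alpha$. For a finite graph, the cover can be chosen finite.
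\end{lemma}
\begin{proof}
By~\cite{JW95}, $\alpha$ is equivalent to a parity automaton whose transitions are disjunctions of terms $c\wedge\nabla_{\le}A\wedge\nabla_RB$. Here $c$ is a complete conjunction of literals, and $\nabla A$ asks for a relation, total on both sides, between the successors and the set $A$ of states. Delete from each $c$ the literals outside $\Lambda$, and translate the automaton back to a formula $\exists_\Lambda\alpha$. The translation introduces no literals.

This formula follows from $\alpha$, and its truth passes from a $\Lambda$-cover to the covered graph, by monotonicity and bisimulation invariance. Conversely, take a positional winning strategy for the new automaton. The winning pairs of a point and a state, with the edges and conjunctions $c$ chosen by the strategy, form a $\Lambda$-cover accepted by the old automaton.\qed
\end{proof}

\begin{proposition}\label{prop:mu}
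For every combination $\gamma$ and every $\Lambda$ there is a $\mu$-formula $\theta$ with literals in $\Lambda$ such that $\gamma\supset\theta$ is valid on $\cC$, and every pointed $\cC$-model of $\theta$ has a $\Lambda$-cover which is a pointed $\cC$-model of $\gamma$.
\end{proposition}
\begin{proof}
Let $X$ be a finite set of modal formulas, closed under subformulas, that contains the constituents of $\gamma$ and the variables of $\Lambda$. The labels are the subsets of $X$. In a model, a point has the label consisting of the formulas of $X$ true there. Call a pattern \emph{realisable} if some point of a $\cC$-model satisfies it.

By Proposition~\ref{prop:wqo}, there are unrealisable finite patterns $F^1,\dots,F^n$ such that every unrealisable finite pattern without $\le$-cycles is $\preceq_0$-above one of them.

\smallskip\noindent\emph{Step 1: detecting the $F^i$.}
Introduce a variable for each $\chi\in X$, using $\chi$ itself if it is a variable. A pointed graph over these variables is then a pattern with one label at each node. Consider the regular programs
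\[
r={\le^*};R;{\le^*},\qquad
r'=r\ \cup\ \big(({\le^*};R)^d\big)^*;{\le^*};R;(\dia r^b\top)?;{\le^*},
\]
whose diamonds are expressible in the $\mu$-calculus. Put $r_k=r$ for $k<a$, and $r_a=r'$. Take the greatest solution of the following equations, where $u$ ranges over the nodes of $F^i$ and $0\le k\le a$:
\[
x_{u,k}=\text{labels}(u)\wedge\bigwedge_{\text{$\le$-edges }(u,v)}\dia{\le^*}x_{v,k}\wedge\bigwedge_{\text{$R$-edges }(u,v)}\dia{r_k}x_{v,\min(k+1,a)} .
\]
Let $\rho_i$ be a $\mu$-formula for the component $x_{\mathrm{root},0}$. In a $\cC$-model, $r_k$ coincides with $R$ at $k$-late points, by \eqref{eq:S}. So $\rho_i$ implies $F^i$, and is false throughout every $\cC$-model.

We claim that any pointed graph $G$ with $F^i\preceq_0G$ satisfies $\rho_i$. Unravel $G$ to a tree $U$, and give each node the weight of the walk that leads to it. Make $U$ into a frame $U^+$ as follows. The order is given by walks of $\le$-edges. The relation $R$ is given by $r$ at nodes of weight less than $a$, and by $r'$ at the others.

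Every $R$-step in $U^+$ has positive weight congruent to $1$ modulo $d$. So $a$-late nodes have weight at least $a$, and $b$-tall nodes satisfy $\dia r^b\top$ in $U$. A composite of $d+1$ steps that ends in a $b$-tall node is therefore an $r'$-walk, and $U^+\in\cB$. The root of $U^+$ satisfies $G$, hence $F^i$. Take a simulation witnessing this, and interpret $x_{u,k}$ as the set of nodes related to $u$ whose weight, truncated at $a$, is $k$. This is a post-fixed point of the equations. So $U$ satisfies $\rho_i$, and so does $G$.

\smallskip\noindent\emph{Step 2: the formula.}
Let $\alpha$ be a $\mu$-formula saying that the label of the root makes $\gamma$ true, that no $\rho_i$ holds at the root, and that at every reachable node, with label $t$:
\begin{itemize}
\item the labels of all $\le$-successors include $t$;
\item if $(\chi\to\chi')\in X\setminus t$, some $\le$-successor has $\chi$ but not $\chi'$ in its label;
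\item if $\Box\chi\in X\setminus t$, some $R$-successor lacks $\chi$ in its label.
\end{itemize}
Put $\theta=\exists_\Lambda\alpha$. A pointed $\cC$-model of $\gamma$, with its own labels, satisfies $\alpha$ and hence $\theta$.

\smallskip\noindent\emph{Step 3: the cover.}
Let $(M,w)$ be a pointed $\cC$-model of $\theta$. Lemma~\ref{lem:DH} gives a graph $G$ satisfying $\alpha$ and a $\Lambda$-cover $h\colon G\to M$, finite if $M$ is finite. By Step~1, no $F^i$ is $\preceq_0$-below $G$. We show that $G$ is realisable.

If $G$ is finite, identify the nodes that lie on a common $\le$-cycle and remove the $\le$-loops. The result is equivalent to $G$ in all frames: identified nodes have equal labels, and a point inherits all successors of the points above it. It is thus above no $F^i$, and so it is realisable. If $G$ is infinite, then $\cC$ is elementary. Each finite rooted subtree of the unravelling of $G$ is $\preceq_0$-below $G$, hence realisable. By first-order compactness, with a constant for each node, the whole unravelling is realisable, and so is $G$.

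Let $Z$ be a simulation of $G$ in a $\cC$-model $M'$ that relates the root to a point $w'$. Consider the subframe
\[
N=\{(h(u),y): u\,Z\,y\}
\]
of $M\times M'$, with the valuation of the second coordinate. Its frame is in $\cC$. The first projection preserves $\Lambda$ because $h$ does and $Z$ respects labels. It is a bounded morphism, because a step from $h(u)$ lifts to an edge from $u$, which $Z$ matches in $M'$.

Finally, by induction on $\chi\in X$, the pair $(h(u),y)$ satisfies $\chi$ exactly when $y$ does. A true implication or box remains true, as the second projection preserves the relations. A false one is missing from the label of $u$, so $\alpha$ provides a witness in $G$, which $Z$ turns into a witness in $N$. Hence $N,(w,w')\models\gamma$.\qed
\end{proof}

\subsection{Eliminating fixed points}

We use three standard facts on monotone maps of complete lattices~\cite{AN01}, where $\sigma$ is $\mu$ or $\nu$. The \emph{diagonal rule} is $\sigma x.f(x,x)=\sigma x.\sigma y.f(x,y)$. The \emph{rolling rule} is $g(\sigma x.f(g(x)))=\sigma z.g(f(z))$. \emph{Beki\v c's lemma} says that the least or greatest solution of a finite system is found by solving one equation at a time and substituting.

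A system $z_j=A_j(\bar z)$ is \emph{signed} if there are signs $\epsilon_j$ such that $z_k$ occurs in $A_j$ only with polarity $\epsilon_j\epsilon_k$. It is then monotone when the $j$-th coordinate is ordered by $\subseteq$ or $\supseteq$, according to $\epsilon_j$. The \emph{literals of the system} are those of the other variables in each $A_j$, negated when $\epsilon_j$ is negative. Substituting for $z_j$ a formula whose literals are among those of $A_j$ keeps the system signed and adds no literals to it. This accounts for polarities in all the eliminations below.

\begin{lemma}\label{lem:collapse}
If $\cC$ has the fixed point property, every $\mu$-formula is equivalent on $\cC$-models to a combination with no new variables. If $\cC$ has the Lyndon fixed point property, the same holds with no new literals.
\end{lemma}
\begin{proof}
The point is that bound variables range over arbitrary sets, while the hypothesis concerns upsets. Call a $\mu$-formula \emph{tame} if it has two properties. First, it denotes an upset for arbitrary values of its variables. Second, each result of substituting combinations for its variables is equivalent on $\cC$-models to a modal formula with no new variables (respectively, literals).

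We show by induction that each $\mu$-formula is equivalent on $\cC$-frames, for arbitrary values of its variables, to a Boolean combination of variables and tame formulas with no new literals. Boolean connectives are immediate, and a box applied to such a formula is tame by Lemma~\ref{lem:comb}.

Consider $\alpha=\sigma x.\beta(g_1(x),\dots,g_n(x))$, where $\beta$ is Boolean and each $g_j$ is tame and occurs once, with polarity $\epsilon_j$. By the diagonal rule, occurrences of $x$ outside the $g_j$ can be replaced by $\bot$ (for $\mu$) or $\top$ (for $\nu$). So assume that there are none. As $\alpha$ is equivalent to $\beta(g_1(\alpha),\dots,g_n(\alpha))$, it suffices to show that each $g_j(\alpha)$ is tame. This is clear if $x$ does not occur in $g_j$.

By the rolling rule, the tuple of all $g_j(\alpha)$ is the $\sigma$-solution, in upsets, of the signed system $z_j=g_j(\beta(\bar z))$. After combinations have been substituted for the other variables, tameness lets us replace the right-hand sides by modal formulas. The system is still monotone, and in the Lyndon case it is still signed. Each step of Beki\v c's lemma now asks for an extremal fixed point of a modal formula that is monotone (respectively, positive) in its unknown. The hypothesis provides it.\qed
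\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
Sufficiency follows from Proposition~\ref{prop:mu} and Lemmas~\ref{lem:collapse} and~\ref{lem:cover}.

For necessity, let $\Box^*\chi=\bigwedge_{k\le m}\Box^k\chi$, where $m$ witnesses pretransitivity. If $\Box^*\chi$ holds at a point, it holds throughout the subframe generated by that point. Let $\phi(p)$ be monotone, and let $\Lambda$ consist of all literals on its other variables. In the Lyndon case, let $p$ be positive in $\phi$, and take $\Lambda=\Lit(\phi)\setminus\{p\}$.

Let $\theta$ be a right $\Lambda$-interpolant of $\psi=p\wedge\Box^*(p\to\phi(p))$. Interpreting $p$ as the greatest fixed point shows that $\theta$ contains it. If $w\models\psi$, then $p$ implies $\theta$ on the subframe generated by $w$, so $w\models\phi(\theta)$ by monotonicity. By uniformity, $\theta\to\phi(\theta)$ is in $L$. Thus $\theta$ defines the greatest fixed point.

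Dually, let $\theta'$ be a left $\Lambda$-interpolant of $\psi'=\Box^*(\phi(p)\to p)\to p$. It is contained in the least fixed point. Moreover $\phi(\theta')\to\psi'$ is valid, so $\phi(\theta')\to\theta'$ is in $L$. Thus $\theta'$ defines the least fixed point.\qed
\end{proof}

To apply the criterion, we use Ruitenburg's theorem~\cite{Rui84}: for each box-free $\chi(p)$ there is an $n$ such that $\IL$ proves $\chi^{n+2}(p)\leftrightarrow\chi^n(p)$, where exponents denote iterated substitution. So every monotone sequence of iterates of $\chi$ is stationary after $n$ steps. Boxed subformulas without $p$ are harmless, as they can be treated as variables. Call $\phi(p)$ \emph{guarded} if all occurrences of $p$ are positive and in the scope of a box.

\begin{lemma}\label{lem:guard}
It suffices to verify the Lyndon fixed point property for guarded formulas. In particular, it holds if the heights of points in $\cC$ are bounded.
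\end{lemma}
\begin{proof}
Rename the occurrences of $p$ outside boxes to $p'$, and solve for $p'$ by iterating from $\bot$ or $\top$. The result is guarded, has no new literals, and has the same least, respectively greatest, fixed point by the diagonal rule. If all heights are at most $n$, the only fixed point of a guarded $\phi$ is $\phi^{n+1}(\bot)$.\qed
\end{proof}

\section{Logics that are not pretransitive}\label{sec:K}

We turn to the logics that resemble $\K$. Here fixed points need not be definable. Instead, the generic path measures distance, and a formula only constrains the valuation at bounded distance.

\begin{proof}[of Theorem~\ref{thm:main}(a)]
Fix a combination $\gamma$ and a set $\Lambda$. By Lemma~\ref{lem:cover}, it suffices to find a combination that is a $\Lambda$-projection of $\gamma$. Take $X$ as in Proposition~\ref{prop:mu}, let $l$ be the largest depth of its members, and let $X_k$ consist of those of depth at most $l-k$.

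\smallskip\noindent\emph{Step 1: forbidden trees.}
A \emph{graded tree} is a tree pattern in which each node of weight $k\le l$ has a label specifying which formulas of $X_k$ are true, and the other nodes have no label. On all frames, an unlabelled finite tree is equivalent to some $\dR^j\top$, and these formulas are wqo. By Lemma~\ref{lem:kr}, for the class of all frames, the finite graded trees are wqo.

So there are finitely many unrealisable finite graded trees $F^i$ such that every unrealisable finite graded tree entails one of them on all frames. By Lemma~\ref{lem:comb}, $\gamma'=\gamma\wedge\bigwedge_i\cn F^i$ can be written as a combination. It is equivalent to $\gamma$ on $\cC$. Let $n\ge l$ bound its depth.

\smallskip\noindent\emph{Step 2: the formula.}
Let $\cA$ be the class of all frames whose points have height at most $n$, restricted to finite frames if $\cC$ consists of finite frames. This is a Horn class with a pretransitive logic. By Lemmas~\ref{lem:guard} and~\ref{lem:collapse}, the formula that Proposition~\ref{prop:mu} gives for $\cA$, $\gamma'$ and $\Lambda$ can be taken to be a combination $\theta_0$. Obtain $\theta$ from $\theta_0$ by replacing with $\top$ each boxed subformula in the scope of $n$ boxes.

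Let $P_n$ be the classical frame on $\{0,\dots,n\}$ with the successor relation. For a $\cC$-model $M$, give $M\times P_n$ the valuation of $M$; it is an $\cA$-model. Then $w$ and $(w,0)$ agree on $\gamma'$, and $w\models\theta$ exactly when $(w,0)\models\theta_0$. Hence $\gamma\supset\theta$ is valid on $\cC$.

\smallskip\noindent\emph{Step 3: the cover.}
Suppose $M,w\models\theta$, and let $e\ge n$. There is a $\Lambda$-cover $(N,x)$ of $(M\times P_n,(w,0))$ satisfying $\gamma'$. Add to $N$ the levels $n+1,\dots,e$ of $M\times P_e$, letting a point over $(u,n)$ see $(v,n+1)$ whenever $u\,R\,v$. This gives a $\Lambda$-cover of $M\times P_e$, in which $x$ still satisfies $\gamma'$.

Unravel this cover from $x$, along $<$ and $R$, to a graded tree $T$. Each node $y$ of $T$ lies over some $(u_y,k_y)\in M\times P_e$, where $k_y$ is its weight. Since $x\models\gamma'$, every finite rooted subtree of $T$ is realisable. Either $T$ is finite or compactness applies. So there is a map $g$ from $T$ to a $\cC$-model $M'$ that preserves edges and labels. Consider the subframe
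\[
N'=\{(u_y,\,g(y),\,c_{k_y}): y\in T\}
\]
of $M\times M'\times C_e$, which belongs to $\cC$. Call $k_y$ the \emph{level} of a triple. By Lemma~\ref{lem:short}, the level is well defined, does not increase along $\le$, and increases by at most one along $R$.

At levels up to $l$, evaluate a variable $q\in X$ as at $g(y)$. At higher levels, make it true exactly when $\cn q\in\Lambda$ and $u_y\models q$. Make all other variables false. The first projection then preserves $\Lambda$. The valuation is persistent: the only new case is a $\le$-step from a level above $l$ to a level at most $l$, and it follows from preservation of $\cn q$.

Two inductions finish the proof. A triple of level $k\le l$ agrees with $g(y)$ on $X_k$. Under the valuation pulled back from $M$, a triple of level $k$ agrees with $u_y$ on formulas of depth at most $e-k$. In both inductions, true implications and boxes are handled by the projection and the bounds on levels, and false ones are witnessed by $y$ or by a child of $y$. So $N'$, at the triple of the root, satisfies $\gamma$ and is a $\Lambda$-cover of $(M,w)$ of depth $e$.\qed
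\end{proof}

\section{L\"ob and Grzegorczyk logics}\label{sec:Lob}

We now show that two well-foundedness conditions yield interpolation whatever further Horn conditions are imposed.

\subsection{Fixed points on acyclic frames}

The argument is that of the de Jongh--Sambin theorem~\cite{Sam76}. As in the treatment of Sacchetti's logics in~\cite{KO18,SS26}, depths are counted modulo $d$.

\begin{proposition}\label{prop:lob}
If $L$ is pretransitive and the frames of $\cC$ are finite with $R$ acyclic, then $\cC$ has the Lyndon fixed point property.
\end{proposition}
\begin{proof}
Take $a,b,d$ as in \eqref{eq:S}, and let $\phi(p)$ be guarded. Introduce an unknown $z_j$ for each occurrence of a boxed subformula, signed by its polarity. Then $\phi$ becomes a box-free formula $\phi_0(\bar z)$. Replacing $p$ by $\phi_0(\bar z)$, we obtain a signed system $z_j=\Box\chi_j(\bar z)$ with each $\chi_j$ box-free. By induction on height, it has a unique solution in each model, and $\phi_0$ takes this solution to the unique fixed point of $\phi$.

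Let $\lambda=\Box^b\bot$. Iterating the system $b$ times from $\top$ gives formulas $\bar\zeta$ that define the solution where $\lambda$ holds. The solution therefore satisfies
\[
z_j=\Box(\lambda\to\chi_j(\bar\zeta))\wedge y_j,\qquad y_j=\Box(\lambda\vee\chi_j(\bar z)).
\]
Eliminate $\bar z$, and take the $d$-fold iterate of the resulting system. We obtain equations $y_j=A_j(\bar y)$ in which $A_j$ has the form $\Box(\lambda\vee\chi)$, and each unknown occurs at depths that are positive multiples of $d$.

We solve these on the $a$-late points. Write $w\lhd v$ if $w\,R^{kd}\,v$ for some $k\ge1$. By \eqref{eq:S}, every formula $\Box(\lambda\vee\chi)$ persists along $\lhd$. Also, the value of $A_j$ at $w$ depends on the unknowns only at the $\lhd$-successors of $w$.

It follows that $A(\top)$ solves a single equation $y=A(y)$. Indeed, if $A(\top)$ holds at $w$, it holds at all $\lhd$-successors, so $A(A(\top))$ holds at $w$. If $A(A(\top))$ holds at $w$, it holds at all $\lhd$-successors. By induction on height, so does $A(\top)$, which therefore holds at $w$.

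Substituting $A(\top)$ for $y$ preserves the form of the other equations, so all unknowns can be eliminated. The resulting formulas define the solution at $a$-late points. Substituting them $a$ more times into the system defines it everywhere. No step adds literals.\qed
\end{proof}

\subsection{Fixed points on partial orders}

For classical frames, definability of these fixed points goes back to Mardaev~\cite{Mar93}. We need it for two nested orders, and with polarities.

\begin{proposition}\label{prop:grz}
If the frames of $\cC$ are finite and $R$ is a partial order in each, then $\cC$ has the Lyndon fixed point property.
\end{proposition}
\begin{proof}
Note that $\le$ is contained in $R$. Name the outermost boxes of a guarded formula by unknowns. By the rolling rule and Beki\v c's lemma, it suffices to treat one equation $z=\Box\chi(z)$ with $z$ positive. By transitivity, its greatest solution is $\Box\chi(\top)$.

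Let $\delta(y)$ be the classical negation normal form of $\cn\chi(\cn y)$. The complement of the least solution is $D=\nu y.\dR\delta(y)$. Call a point $u$ \emph{critical} if $u\models\delta(\{u\})$. We claim that $D$ is the set of points that see a critical point. If $u$ is critical, then $\{u\}$ is a post-fixed point, so $D$ contains $u$ and all its $R$-predecessors. Conversely, a point of $D$ sees an $R$-maximal point $u$ of $D$. Some successor of $u$ satisfies $\delta(D)$. It lies in $D$ by reflexivity, so it is $u$. As $u$ sees no other point of $D$, it is critical.

For $S\in\{\le,R\}$, let $[S^{\ne}]$ quantify over proper $S$-successors. By antisymmetry, the critical points are defined by $\delta^\circ$. Here $(\cdot)^\circ$ sends $y$ to $\top$, fixes constants and other literals, commutes with $\wedge$ and $\vee$, and satisfies
\[
(\dia S\eta)^\circ=\eta^\circ\vee\dia S\eta(\bot),\qquad([S]\eta)^\circ=\eta^\circ\wedge[S^{\ne}]\eta(\bot).
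\]
So $D$ is a disjunction of formulas $\dR(\beta\wedge[{\le^{\ne}}]\eta_1\wedge[R^{\ne}]\eta_2)$, where $\beta,\eta_1,\eta_2$ use only the ordinary modalities. Since $[R^{\ne}]\eta_2$ persists along $\le$, such a formula is equivalent to
\[
\dR\big(\dle(\beta\wedge[{\le^{\ne}}]\eta_1)\wedge[R^{\ne}]\eta_2\big).
\]

On a finite partial order $S$, the formulas $\dia S(\beta\wedge[S^{\ne}]\eta)$ and $\dia S(\beta\wedge[S](\beta\vee\eta))$ are equivalent: from a witness of the second, move to a maximal $\beta$-point above it. Applying this to $\le$ and then to $R$ removes both strict boxes, with no new literals. Finally, the least solution is the upset $\ble\cn D$, and Lemma~\ref{lem:comb} applies.\qed
\end{proof}

\subsection{Uniform interpolation}

\begin{theorem}\label{thm:noeth}
Let $\cC$ be a class of finite frames closed under isomorphisms, subframes and binary products. Suppose that $R$ is acyclic in all its frames, or that $R$ is reflexive and antisymmetric in all its frames. Then its logic has uniform Lyndon interpolation.
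\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}(a), we may assume that the logic is pretransitive. For reflexive frames, \eqref{eq:S} then gives transitivity. Apply Proposition~\ref{prop:lob} or~\ref{prop:grz}, and Theorem~\ref{thm:main}(b).\qed
\end{proof}

The first case contains $\K$, $\GL$ and $\iSL$. It also contains the logic $\sys{iGL}$ of the finite irreflexive transitive frames~\cite{Urs79}, about which~\cite{FGGS24} asks. The second contains $\Grz$ and its intuitionistic counterpart, the logic of all finite frames in which $R$ is a partial order. Any set of universal Horn conditions may be added to any of these.

\begin{remark}
Closure under products cannot be omitted from Theorem~\ref{thm:main} or~\ref{thm:noeth}. The finite classical strict linear orders are closed under subframes and inherit their fixed points from $\GL$. Their logic $\sys{GL.3}$ lacks even Craig interpolation, see~\cite{KWZ23}.
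\end{remark}

\section{Elementary classes}\label{sec:elem}

For the class of all frames of a universal Horn theory, the criterion can be read off from the paths. The negative direction follows the idea of Kowalski and Metcalfe~\cite{KM19} that, under compactness, uniform interpolants make certain iterations stop.

\begin{theorem}\label{thm:elem}
For the logic of an elementary Horn class $\cC$, uniform interpolation and uniform Lyndon interpolation are equivalent. They hold if and only if at least one of the following does:
\begin{enumerate}
\item[(i)] $\cC$ forces no shortcut;
\item[(ii)] at some length $n$, $\cC$ forces $x_j\,R\,x_i$ for some $i<j$;
\item[(iii)] at some length $n$, $\cC$ forces both $x_i\,R\,x_i$ and $x_i\le x_j$ for some $i<j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Case (i) is Theorem~\ref{thm:main}(a). So assume that \eqref{eq:S} holds.

\smallskip\noindent\emph{Sufficiency.}
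Assume (ii) or (iii), and take $c\ge n,a,b$. Call a point \emph{tall} if it is $c$-tall, and put $\lambda=\Box^c\bot$. Let $\phi(p)$ be guarded, and let $(p_k)$ be the sequence $(\phi^k(\bot))$ or $(\phi^k(\top))$. Where $\lambda$ holds, it is stationary from $k=c$ on. We show that it is stationary on the $(c+1)$-late points after a number of steps independent of the model. As $\phi$ is guarded, it is then stationary everywhere after $c+1$ more steps. This gives the Lyndon fixed point property.

Assume (ii). Fix a $c$-late point $w$, and let $W$ be the set of points reached from $w$ by paths of positive length. Any $R$-step from a $c$-late point to a tall point can be placed at positions $i,i+1$ of a path of length $n$, and so lies on a cycle. Hence every tall point of $W$ has a path back to $w$.

Suppose that tall points $u,v\in W$ are reached from $w$ by paths of lengths congruent modulo $d$. Go from $u$ to $w$, then $d-1$ times around the resulting cycle through $u$, and then to $v$. This path has length divisible by $d$. By \eqref{eq:S}, every tall successor of $v$ is a successor of $u$, and by symmetry the converse holds. So the tall points of $W$ have at most $d$ different sets of tall successors.

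Let $\phi$ have $s$ outermost boxed subformulas $\Box\chi$. Each sequence $\chi(p_k)$ is increasing or decreasing. So whether $\chi(p_k)$ holds throughout one of the $d$ sets changes at most once as $k$ grows. For some $k$ between $c$ and $c+sd$, therefore, all the $\Box\chi$ have the same values on $W$ at $p_k$ and at $p_{k+1}$. Then $p_{k+1}=p_{k+2}$ on $W$. Every $(c+1)$-late point lies in such a set $W$, which is closed under successors.

Assume (iii). A tall $c$-late point is reflexive. Using its loop to pad a path, we see that it is $\le$ each of its tall successors. So, at $c$-late points,
\[
\Box\chi\ \leftrightarrow\ \Box(\lambda\to\chi)\wedge(\lambda\vee\chi).
\]
Rewrite the boxes of $\phi$ in this way, continuing inside the second conjunct. The first conjuncts $\Box(\lambda\to\chi(p_k))$ do not depend on $k\ge c$. Thus, from step $c$ on, the sequence consists of iterates of a fixed formula with no boxed occurrence of $p$. Ruitenburg's theorem gives the bound.

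\smallskip\noindent\emph{Necessity.}
Suppose that the logic has uniform interpolation. By Theorem~\ref{thm:main}(b), modal formulas define the least fixed points of $\Box p$ and of $\Box(q\to\Box(q\vee p))$. The first says that no infinite path starts at the current point. The second says that no infinite path does so whose later points alternate between $q$ and $\cn q$, beginning with $q$. By compactness, there is an $n$ such that, in every $\cC$-model, a point that starts a path of length $n$ starts an infinite one, and likewise for alternating paths.

Suppose that (ii) fails. Then $C_n$ exists, since otherwise (ii) would hold vacuously, and it has no step $c_j\,R\,c_i$ with $i<j$. It has an infinite path, so some $x_i\,R\,x_i$ is forced. A forced statement remains forced when the path is extended at either end. So if $C_n$ has $c_{i'}\le c_{j'}$ for some $i'<j'$, we can align $i$ with $i'$ and obtain (iii).

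Suppose that it has none. It has no $c_j\le c_i$ with $i<j$ either. For $j>i+1$ this would give $c_j\,R\,c_{i+1}$, and for $j=i+1$ it would give $c_j\le c_i\,R\,c_j\le c_i$, hence $c_j\,R\,c_i$. So the $c_i$ are distinct and $\le$ is equality. Make $q$ true at the odd positions. Then $c_0$ starts an alternating path of length $n$ but no infinite one, a contradiction.\qed
\end{proof}

For example, reflexivity and symmetry, separately or together, fall under (i), on classical frames and on all frames. Euclidean frames fall under (ii), and the frames in which $R$ is $\le$ fall under (iii). None of the conditions holds for the transitive frames, for the reflexive transitive frames, or for the frames with $R$ contained in $\le$. This recovers the failures for $\sys{K4}$, $\sys{S4}$, their intuitionistic versions and $\sys{IEL}^-$.

\section{Conclusion and future work}

We have characterised uniform interpolation and uniform Lyndon interpolation for the logics of all finite or elementary Horn classes. The theorem for $\K$ is an instance of the fact that logics of such classes always have interpolants unless they are pretransitive. The theorems for $\GL$ and $\iSL$ are instances of the fact that, for pretransitive ones, missing fixed points are the only obstacle.

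Our proof is not mechanised, and it does not in general compute interpolants, because the forbidden patterns come from a well-quasi-order argument. It would be useful to compute them from a finite Horn theory, which could lead to verified programs like those of~\cite{FGGS24}.

For pretransitive classes of finite frames outside Theorem~\ref{thm:noeth}, the criterion is a definability condition. We do not know an equivalent condition on frames in the style of Theorem~\ref{thm:elem}, nor whether uniform interpolation implies its Lyndon form for these classes.

\end{document}
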